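# Positive surjective isometries of noncommutative symmetric spaces: a short proof from the spectral theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jager and Conradie showed that a finiteness preserving positive surjective isometry between noncommutative symmetric spaces is a weighted Jordan ∗-isomorphism. We give a short, self-contained proof that needs neither finiteness preservation nor symmetry or completeness of the spaces. It starts from the observation that the order and the norm together determine orthogonality. We also recover their theorem on non-positive isometries, and correct their assertion that the weight is always trace-measurable.

## 1. Results and background

Let $(\mathcal A,\tau)$ and $(\mathcal B,\nu)$ be von Neumann algebras with faithful normal semifinite traces. We write $S(\mathcal A,\tau)$ for the ∗-algebra of $\tau$-measurable operators, $\|\cdot\|_\infty$ for the operator norm, and $s(x)$ for the support of $x$. Put $e^\perp=1-e$ and
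$$x\circ y=\tfrac12(xy+yx).$$
All isometries are linear.

By a *normed bimodule* we mean a normed linear subspace $E\subseteq S(\mathcal A,\tau)$ with the following properties.

* **(B1)** If $x\in E$ and $b,c\in\mathcal A$, then $bxc\in E$ and $\|bxc\|\le\|b\|_\infty\|x\|\,\|c\|_\infty$.
* **(B2)** If $0\le x\le y\in E$, then $x\in E$ and $\|x\|\le\|y\|$.
* **(B3)** The set $P_E$ of projections belonging to $E$ has supremum $1$.

Every symmetric space satisfies (B1) and (B2), and (B3) is a standing assumption of de Jager and Conradie [6].

**Theorem A.** *Let $E\subseteq S(\mathcal A,\tau)$ and $F\subseteq S(\mathcal B,\nu)$ be normed bimodules, and let $U:E\to F$ be a positive surjective isometry.*

1. *For $x,y\in E_+$, we have $xy=0$ if and only if $U(x)U(y)=0$.*
2. *There is a Jordan ∗-isomorphism $\Phi$ of $\mathcal A$ onto $\mathcal B$ such that $U(h\circ x)=\Phi(h)\circ U(x)$ for all $h\in\mathcal A$ and $x\in E$.*
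3. *There is an injective positive self-adjoint operator $a$, affiliated with the centre of $\mathcal B$, such that*
$$U(x)=a\Phi(x)\qquad(x\in E\cap\mathcal A).$$

The norm of $E$ is *order continuous* if $x_\lambda\downarrow0$ in $E$ implies $\|x_\lambda\|\to0$.

**Theorem B.** *Let $E,F$ be normed bimodules, with the norm of $E$ order continuous. Let $V:E\to F$ be a surjective isometry such that $V(p)^*V(q)=V(p)V(q)^*=0$ for all orthogonal $p,q\in P_E$ of finite trace. Then*
$$V(x)=va\Phi(x)\qquad(x\in E\cap\mathcal A),$$
*where $v\in\mathcal B$ is unitary, $a\ge0$ is affiliated with the centre of $\mathcal B$, and $\Phi$ is a Jordan ∗-isomorphism of $\mathcal A$ onto $\mathcal B$.*

### Previous results

Chilin, Medzhitov and Sukochev [4, Theorem 3.1] obtained the representation in Theorem A for finite traces, $E$ symmetric and $F$ fully symmetric.

De Jager and Conradie [6, Theorem 4.9] treated arbitrary symmetric spaces and semifinite traces. They assumed that $U$ is *finiteness preserving*, meaning that $\nu(s(Up))<\infty$ whenever $\tau(p)<\infty$. Their Theorem 5.3 is Theorem B for finiteness preserving $V$, with $F$ symmetric and $E$ strongly symmetric with absolutely continuous norm. For strongly symmetric spaces, absolute continuity and order continuity of the norm are equivalent [8, Proposition 6.12].

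Their Theorem 4.9 also asserts that $a\in S(\mathcal B,\nu)$. **That clause is false in general.** Section 6 gives a counterexample. It also shows that whenever a representation with a measurable weight exists, that weight is our $a$. So Theorem A gives the stated conclusion in every case in which it is true.

Related work imposes other hypotheses.

* For positive isometries that need not be surjective, Huang, Sukochev and Zanin [12] prove preservation of orthogonality, and from it a representation, when the norm of $F$ is strictly log-monotone.
* Fang, Huang, Kudaybergenov and Xu [10] prove preservation of orthogonality for normed bimodules when the norm of $F$ is strictly monotone. They deduce a representation for finite $\tau$.
* Fang, Gao, Huang and Sukochev [9] treat positive surjective isometries of quasi-Banach Marcinkiewicz spaces.
* Huang and Sukochev [11] describe surjective isometries without positivity. They assume order continuous non-Hilbertian norms, and algebras that are atomless or atomic with atoms of equal trace.

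### What is new

The proof in [6] first represents $U$ on each finite-trace corner, using Kadison's theorem on order isomorphisms and a centrality argument from [4]. From this it deduces preservation of orthogonality. It then builds a Jordan map afresh on the finite-trace ideal, extends it to $\mathcal A$ and proves it surjective, using the extension theory of a separate paper [7]. Normality and convergence locally in measure complete the proof.

We replace this chain by two observations.

* The identity $g-h=(g-h)\circ(g+h)$ for projections characterises orthogonality in terms of order and norm (Lemma 1). No strict monotonicity is needed.
* The equation $U(h\circ x)=\Phi(h)\circ U(x)$ can serve as the definition of $\Phi$ on all of $\mathcal A$. Linearity and bijectivity follow because its solution is unique.

The proof uses only spectral theory and basic facts about projections and measurable operators. It uses no structure theorem for isometries or order isomorphisms, and no extension theorem. To my knowledge, Lemma 1 for general norms is new, as is the removal of finiteness preservation for arbitrary symmetric spaces.

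Several ingredients have antecedents. Step 1 below is Abramovich's argument [1], used noncommutatively in [4, 6, 12]. Karn [13] has a related characterisation of orthogonality for the C\*-norm. Defining a map on projections through supports follows Yeadon [15]. Recovering the Jordan product from compressions is familiar from Connes [5] and Alfsen–Shultz [2]. The reduction of Theorem B to Theorem A follows the plan of [6, §5].

## 2. Elementary facts

For positive measurable operators, $xy=0$ is equivalent to $s(x)s(y)=0$, and $x\le y$ implies $s(x)\le s(y)$. A measurable operator has no proper closed extension affiliated with the algebra [14, Chapter I].

Let $E$ be a normed bimodule. By polar decomposition and (B1), if $x\in E$ then $x^*$ and $|x|$ lie in $E$ and have the same norm as $x$. In particular, $E_+$ spans $E$.

**(F1)** *If $x,y\in E_+$ and $xy=0$, then $\|x-y\|=\|x+y\|$.*

Indeed, $|x-y|=x+y$.

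**(F2)** *If $x,y\in E$ are self-adjoint and $\pm x\le y$, then $\|x\|\le\|y\|$* (cf. [3]).

Put $e=s(x_+)$ and $u=e-e^\perp$. Then
$$|x|=exe-e^\perp xe^\perp\le eye+e^\perp ye^\perp=\tfrac12(y+uyu).$$
Now apply (B2) and (B1).

**(F3)** *The set $P_E$ is directed upwards. Every projection of $\mathcal A$ is the supremum of the members of $P_E$ below it.*

For $p,q\in P_E$, the projection $p\vee q-q$ is equivalent to a subprojection of $p$, so it lies in $E$ by (B1). For the second claim it suffices to find a nonzero member of $P_E$ below any projection $e\ne0$. By (B3), $epe\neq0$ for some $p\in P_E$. Take $1_{(\varepsilon,\infty)}(epe)\le\varepsilon^{-1}epe$ with $\varepsilon>0$ small.

**(F4)** *If $z$ is measurable and $z\circ p=0$ for all $p$ in a family of projections with supremum $1$, then $z=0$.*

Indeed, $zp=2(z\circ p)p-p(z\circ p)p=0$ for every such $p$.

## 3. Order and norm determine orthogonality

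**Lemma 1.** *Let $E$ be a normed bimodule and $x,y\in E_+$. Then $xy=0$ if and only if*
$$\|x'+y'\|=\|x'-y'\|\quad\text{whenever }0\le x'\le x\text{ and }0\le y'\le y.\tag{1}$$

*Proof.* If $xy=0$, then $x'y'=0$ and (F1) applies.

Conversely, assume (1). Fix $\varepsilon>0$ and put $e=1_{(\varepsilon,\infty)}(x)$ and $f=1_{(\varepsilon,\infty)}(y)$. Since $e(e-f)^2=e-efe$ is self-adjoint, $(e-f)^2$ commutes with $e$. Likewise it commutes with $f$.

For $0<\theta<1$, put
$$r=1_{[0,\theta]}(|e-f|),\qquad g=er,\qquad h=fr.$$
Then $g$ and $h$ are projections with $\varepsilon g\le x$, $\varepsilon h\le y$ and $\|g-h\|_\infty\le\theta$. Since $g-h=g^2-h^2$, (1) and (B1) give
$$\|g+h\|=\|g-h\|=\|(g-h)\circ(g+h)\|\le\theta\,\|g+h\|.$$
Hence $g+h=0$, so $er=0$.

Letting $\theta\uparrow1$ shows that $e$ is orthogonal to $1_{[0,1)}(|e-f|)$. As $\|e-f\|_\infty\le1$, this gives $e=e(e-f)^2=e-efe$. Thus $ef=0$. Letting $\varepsilon\downarrow0$ gives $s(x)s(y)=0$. ∎

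## 4. Proof of Theorem A

### Step 1. $U$ preserves order and orthogonality in both directions

Suppose $Uz\ge0$. Since $U$ is injective and preserves adjoints, $z$ is self-adjoint. Put $x=z_+$ and $y=z_-$, so that $0\le Uy\le Ux$. For $t\ge0$ we then have
$$\pm\bigl(Ux-(t+2)Uy\bigr)\le Ux+tUy.$$
By (F1), (F2) and the isometry property,
$$\|x+(t+2)y\|=\|x-(t+2)y\|\le\|x+ty\|.$$
Iterating gives $2n\|y\|\le\|x+2ny\|\le\|x\|$ for all $n$, so $y=0$.

Thus $U^{-1}$ is positive. Condition (1) is therefore preserved by both $U$ and $U^{-1}$, and Lemma 1 proves part 1.

### Step 2. Multiplication by a projection

For any projection $e\in\mathcal A$, define
$$\varphi(e)=\bigvee\{s(Ux):x\in E_+,\ s(x)\le e\}.$$
By Step 1, $\varphi$ takes orthogonal projections to orthogonal projections.

Fix $e$ and put $f=\varphi(e)$. Write $x\in E_+$ as $x=x_1+m+x_2$, where $x_1=exe$ and $x_2=e^\perp xe^\perp$. Expanding $(te\mp e^\perp)x(te\mp e^\perp)\ge0$ gives
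$$\pm m\le tx_1+t^{-1}x_2\qquad(t>0).\tag{2}$$
Apply $U$ and compress by $f$. Since $fU(x_1)f=U(x_1)$ and $fU(x_2)f=0$, we obtain $\pm fU(m)f\le tU(x_1)$ for every $t>0$. By (F2), $fU(m)f=0$. Hence, by linearity,
$$U(exe)=\varphi(e)U(x)\varphi(e)\qquad(x\in E).\tag{3}$$

For $x\in E_+$, taking $t=1$ in (2) gives $x\le2x_1+2x_2$. So $s(Ux)\le\varphi(e)+\varphi(e^\perp)$. Since $U(E_+)=F_+$, (B3) for $F$ yields $\varphi(e^\perp)=\varphi(e)^\perp$.

Now use the identity $2\,e\circ x=x+exe-e^\perp xe^\perp$, together with (3) for $e$ and for $e^\perp$. The result is
$$U(e\circ x)=\varphi(e)\circ U(x)\qquad(x\in E).\tag{4}$$

### Step 3. The Jordan isomorphism

Let $\mathcal D$ be the set of $h\in\mathcal A$ for which some $k\in\mathcal B$ satisfies
$$U(h\circ x)=k\circ U(x)\qquad\text{for all }x\in E.\tag{5}$$
Since $U(E)\supseteq P_F$, such a $k$ is unique by (F4). Call it $\Phi(h)$. Then $\mathcal D$ is a linear subspace and $\Phi$ is linear. By (4), $\mathcal D$ contains every projection $e$, and $\Phi(e)=\varphi(e)$.

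If $h=\sum_i\lambda_ie_i$ is a finite real combination of orthogonal projections, then so is $\Phi(h)=\sum_i\lambda_i\varphi(e_i)$. Therefore
$$\Phi(h)^*=\Phi(h),\qquad\|\Phi(h)\|_\infty\le\|h\|_\infty,\qquad\Phi(h^2)=\Phi(h)^2.\tag{6}$$

An arbitrary self-adjoint $h\in\mathcal A$ is a norm limit of real step functions $h_n$ of $h$. Applying (6) to $h_n-h_m$ shows that $\Phi(h_n)$ converges in norm. By (B1) we may pass to the limit in (5). Thus $h\in\mathcal D$, and the first two relations in (6) hold for $h$.

So $\mathcal D=\mathcal A$ and $\Phi$ is bounded. The third relation now passes to the limit as well. By polarisation, $\Phi$ is a Jordan ∗-homomorphism.

The same construction applied to $U^{-1}$ gives a Jordan ∗-homomorphism $\Psi:\mathcal B\to\mathcal A$. For $h\in\mathcal A$ and $x\in E$,
$$\Psi(\Phi(h))\circ x=U^{-1}\bigl(\Phi(h)\circ Ux\bigr)=h\circ x.$$
By (F4), $\Psi\Phi=\mathrm{id}$. Symmetrically, $\Phi\Psi=\mathrm{id}$. This proves part 2.

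### Step 4. The weight

Both $\Phi$ and $\Phi^{-1}$ preserve projections and order, so (F3) gives:

$(*)$ Every projection of $\mathcal B$ is a supremum of projections $\Phi(p)$ with $p\in P_E$.

For $p\in P_E$, put $c_p=Up\,(1+Up)^{-1}$. This is a positive contraction in $\mathcal B$ with support at most $\Phi(p)$.

If $p\le q$ in $P_E$, then $Uq=Up+U(q-p)$ is an orthogonal sum. Hence $c_q=c_p+c_{q-p}$ and $c_q\Phi(p)=c_p$. The increasing net $(c_q)$ therefore converges strongly to a positive contraction $c\in\mathcal B$ with
$$c\,\Phi(p)=c_p=\Phi(p)\,c\qquad(p\in P_E).$$
By $(*)$, $c$ commutes with every projection of $\mathcal B$, so it is central. Moreover,
$$(1-c)Up=(1-c_p)Up=c_p=c\,\Phi(p).\tag{7}$$

Suppose $\lambda$ is an eigenvalue of $c$. By $(*)$, there is a nonzero $p\in P_E$ with $\Phi(p)$ below the eigenprojection. Then (7) reads $(1-\lambda)Up=\lambda\Phi(p)$. Both $Up$ and $\Phi(p)$ are nonzero, so $\lambda\notin\{0,1\}$. Consequently
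$$a=c(1-c)^{-1}$$
is an injective positive self-adjoint operator affiliated with the centre of $\mathcal B$.

Let $x\in E\cap\mathcal A$ and $p\in P_E$. Using part 2 twice,
$$\Phi(p)\circ Ux=U(p\circ x)=\Phi(x)\circ Up.$$
Multiply by the central element $1-c$ and use (7) to get
$$\Phi(p)\circ\bigl((1-c)Ux-c\,\Phi(x)\bigr)=0.$$
By $(*)$ and (F4), $(1-c)Ux=c\,\Phi(x)$.

It remains to divide by $1-c$. For $\xi$ in the domain of $Ux$, put $\eta=(Ux)\xi+\Phi(x)\xi$. Then $\Phi(x)\xi=(1-c)\eta$ lies in the domain of $a$, and $a\Phi(x)\xi=c\eta=(Ux)\xi$. So the closed affiliated operator $a\Phi(x)$ extends the measurable operator $Ux$, and hence equals it. This proves part 3. ∎

## 5. Proof of Theorem B

Let $P$ be the directed set of finite-trace projections in $E$. Each $x\in E_+$ is the supremum of an increasing sequence of step functions of $x$ that are positive combinations of members of $P_E$. Each member of $P_E$ is the supremum of the increasing net of its finite-trace subprojections. By order continuity, the positive combinations of members of $P$ are therefore dense in $E_+$.

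For $p\in P$, let $Vp=v_p|Vp|$ be the polar decomposition. If $p\le q$ in $P$, then $Vp$ and $V(q-p)$ have orthogonal left supports and orthogonal right supports. Hence $v_q=v_p+v_{q-p}$, and
$$v_q^*v_p=v_p^*v_p,\qquad v_qv_p^*=v_pv_p^*.$$
Let $v\in\mathcal B$ be a weak operator cluster point of the bounded net $(v_q)$. Then, for all $p\in P$,
$$v^*v_p=v_p^*v_p,\qquad vv_p^*=v_pv_p^*.\tag{8}$$

These relations and their adjoints give $vv^*v_p=v_p=v_pv^*v$. Since $Vp=v_p|Vp|=|(Vp)^*|v_p$, the identity $vv^*y=y=yv^*v$ holds for $y=Vp$. By density and surjectivity it holds for all $y\in F$. By (B3), $v$ is unitary.

Thus $U=v^*V$ is a surjective isometry of $E$ onto $F$. By (8), $Up=|Vp|\ge0$ for $p\in P$.

The cone $F_+$ is closed. Indeed, if $0\le y_n\to y$, then $y$ is self-adjoint. With $e=s(y_-)$ we have $0\le y_-\le e(y_n-y)e$, so $\|y_-\|\le\|y_n-y\|\to0$.

Hence $U$ is positive, and Theorem A gives $V(x)=va\Phi(x)$ for $x\in E\cap\mathcal A$. ∎

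## 6. Measurability of the weight

The weight $a$ belongs to $S(\mathcal B,\nu)$ in each of the following cases:

* $\nu(1)<\infty$, since every self-adjoint affiliated operator is then measurable;
* $1\in E$, since then $a=U(1)$;
* $\mathcal B$ is a factor, since then $a$ is a scalar.

In general it need not, even under all the hypotheses of [6, Theorem 4.9].

**Example.** Let $\mathcal A=\mathcal B=\ell^\infty$, with traces $\tau(x)=\sum_{n\ge1}nx_n$ and $\nu(x)=\sum_{n\ge1}x_n$. Take the symmetric spaces $E=L^1(\mathcal A,\tau)$ and $F=\ell^1$, and define $(Ux)_n=nx_n$.

This is a positive surjective isometry. It is finiteness preserving, because for either trace the projections of finite trace are the indicators of finite sets.

Here $S(\mathcal B,\nu)=\ell^\infty$. A representation $U=a\Phi$ with $a\in S(\mathcal B,\nu)$ would give, for the coordinate projections $\delta_n$,
$$n=\|U\delta_n\|_\infty\le\|a\|_\infty\qquad\text{for all }n,$$
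which is impossible.

The slip in [6] occurs just after Lemma 4.6. There the identity $\Phi(p)a=U(p)$, which holds only after taking a closure, is used to equate domains.

**Uniqueness.** Suppose that $U=a'\Phi'$ on $E\cap\mathcal A$ for some positive $a'\in S(\mathcal B,\nu)$ and some Jordan ∗-isomorphism $\Phi'$ of $\mathcal A$ onto $\mathcal B$. For $p\in P_E$, the operator $a'\Phi'(p)=Up$ is self-adjoint, so $a'$ commutes with $\Phi'(p)$. Hence
$$a'(1+a')^{-1}\Phi'(p)=c_p.$$
Letting $p\uparrow1$ gives $a'(1+a')^{-1}=c$, that is, $a'=a$. So a representation with a measurable weight exists exactly when the weight constructed in Step 4 is measurable.
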